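\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\tQ}{\widetilde Q}

\begin{document}

\title[Parametrizations of $\R_{g,2n}$ by plane sextics]{Parametrizations of $\R_{g,2n}$ by plane sextics\\ in genus at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R_{g,2n}$ be the moduli space of double covers of genus $g$ curves with $2n>0$ branch points. We give a short proof of the (uni)rationality theorem of Knutsen, Lelli-Chiesa and Verra for these spaces. The argument shows that $\R_{g,2n}$ is unirational whenever $2\le g\le 6$.
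\end{abstract}

\maketitle

\section{Introduction}

A double cover of curves has an associated polarized abelian variety, its Prym variety. Since Mumford's paper \cite{Mu}, this has been the chief reason to study such covers in families. The theory was first developed for \'etale covers, but the ramified case now has Torelli theorems of its own \cite{NOV,NO}. It is natural to ask when a general ramified cover can be written down in terms of free parameters.

We work over $\CC$. A double cover of a smooth curve $C$ is given by its branch divisor $B$ together with a square root of $\OO_C(-B)$, so the relevant moduli space is
\[
\R_{g,2n}:=\bigl\{(C,B,\eta)\ \big|\ [C]\in\M_g,\ B\in\Sym^{2n}C\text{ reduced},\ \eta^{\otimes2}\simeq\OO_C(-B)\bigr\}.
\]
The cases $g=0$ and $g=1$ belong to the theory of hyperelliptic and bielliptic curves; see the introduction of \cite{KLV} for references. The space $\R_g$ of connected \'etale double covers is unirational for $g\le7$ (see \cite{FV2} and the references there) and of general type for large $g$ \cite{FL}.

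From now on $g\ge2$ and $n\ge1$. Verra proved the rationality of $\R_{2,6}$ by means of Kummer quartics \cite[Appendix A]{NOV}. Bud \cite{Bu} showed that $\R_{g,2}$ is uniruled for $3\le g\le6$ and of general type for $g\ge16$. Knutsen, Lelli-Chiesa and Verra then obtained the following result.

\begin{thm}[{\cite[Thm.~1.1]{KLV}}]\label{thm:KLV}\leavevmode
\begin{itemize}
\item[(a)] If $g=3,4,5$, then $\R_{g,2}$ is unirational. There is a unirational divisor in $\R_{6,2}$.
\item[(b)] If $g=2,3,4,5$, then $\R_{g,4}$ is unirational.
\item[(c)] $\R_{2,6}$ is rational and $\R_{3,6}$ is unirational.
\end{itemize}
\end{thm}

Their proof places the curves on Nikulin surfaces of non-standard type. It parametrizes eight moduli spaces of such surfaces one at a time and studies the map to $\R_{g,2n}$ in each case. We neither use nor reprove these results on Nikulin surfaces. We deduce Theorem \ref{thm:KLV} from a stronger statement, which we prove directly.

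\begin{thm}\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] $\R_{g,2n}$ is unirational for all $2\le g\le6$ and $n\ge1$.
\item[(b)] $\R_{2,6}$ is rational.
\end{itemize}
\end{thm}

To our knowledge, the unirationality of $\R_{6,2}$ and $\R_{6,4}$ is new.

If $2n\ge g$, every line bundle of degree $2n$ on $C$ is effective, so one can choose $\eta$ freely and then choose $B$ in a linear system. All other cases of (a) come from one construction, which we describe here for $\R_{6,2}$. Take a general plane sextic $Q$ with eight nodes $p_1,\dots,p_8$, and a general divisor $D$ of degree five on it. The sextics that are singular at $p_1,\dots,p_4$, pass through $p_5,\dots,p_8$ and are tangent to $Q$ along $D$ form a pencil. The normalization $C$ of a general member has genus $6$. It meets $Q$ residually in a divisor $B$ of degree $36-16-8-10=2$, and $\omega_C^{-1}(p_5+\dots+p_8+D)$ is a square root of $\OO_C(-B)$.

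In general the auxiliary sextic $Q$ has $9-n$ nodes. Its geometric genus $n+1$ is then at most $2n$, and this is why $D$ can be chosen freely. The number of parameters is exactly right, and a first order computation at the nodes shows that the construction is dominant.

Several ingredients come from earlier work. The passage from double covers to quadratic differentials is used in \cite{Bu}, together with the pencils in $|-2K|$ on del Pezzo surfaces constructed by Barros \cite{Ba}. The closest precedent for our construction is due to Farkas and Verra \cite{FV1,FV3}. They parametrize odd spin curves by passing to a nodal curve of smaller geometric genus that shares a set of tangent directions with the given curve. Contact curves on rational surfaces also appear in \cite{FV1} and \cite{CR}. The case $2n\ge g$ is essentially the unirationality of the universal Picard variety, proved by Verra \cite{Ve} for $g\le9$; we include the short argument for $g\le 6$.

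Section \ref{sec:sextics} collects standard facts on nodal sextics. Section \ref{sec:contact} contains the construction and the first order computation. Sections \ref{sec:few} and \ref{sec:many} treat the ranges $n\le g-2$ and $2n\ge g$. Section \ref{sec:26} deals with $\R_{2,6}$ and concludes the proofs.

\section{Nodal sextics and curves in $\R_{g,2n}$}\label{sec:sextics}

The space $\R_{g,2n}$ is finite over the moduli space of pairs $(C,B)$, and it is irreducible \cite[\S2]{Bu}. Indeed, for fixed $C$ the pairs $(B,\eta)$ form a dense open subset of the \'etale cover of $\Sym^{2n}C$ induced by the squaring map of $\Pic C$. This cover is connected because the Abel--Jacobi map is surjective on fundamental groups. Consequently:
\begin{equation}\label{eq:dom}
\text{a family of triples $(C,B,\eta)$ dominates $\R_{g,2n}$ if it contains a general pair $(C,B)$.}
\end{equation}

Let $2\le\gamma\le6$. Let $p=(p_1,\dots,p_{10-\gamma})$ be distinct points of $\PP^2$ in general position, meaning that their blow-up $X=X_p$ is a del Pezzo surface. We have $K_X^2=\gamma-1$. The system $|-2K_X|$, which corresponds to the sextics singular at all $p_i$, is base point free of dimension $3\gamma-3$ \cite[Ch.~8]{Do}. Its members $C$ are connected, of arithmetic genus $\gamma$, and satisfy $\omega_C\simeq\OO_C(-K_X)$.

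\begin{definition}
We write $\V_\gamma$ for the variety of pairs $(p,C)$ with $p$ in general position and $C\in|-2K_{X_p}|$ smooth. We write $\V_\gamma^{(d)}$ for the variety of triples $(p,C,D)$ with $(p,C)\in\V_\gamma$ and $D\in\Sym^dC$.
\end{definition}

The variety $\V_\gamma$ is open in a $\PP^{3\gamma-3}$-bundle over an open subset of $(\PP^2)^{10-\gamma}$. Hence $\V_\gamma$ and $\V_\gamma^{(d)}$ are smooth and irreducible, and
\begin{equation}\label{eq:dim}
\dim\V_\gamma^{(d)}=17+\gamma+d.
\end{equation}

\begin{lemma}\label{lem:moduli}
The moduli map $\V_\gamma\to\M_\gamma$ is dominant.
\end{lemma}

\begin{proof}
This is classical; we recall why the Kodaira--Spencer map is surjective. Let $T_X\langle C\rangle$ be the sheaf of vector fields on $X$ tangent to $C$, so that $H^1(T_X\langle C\rangle)$ classifies first order deformations of the pair $(X,C)$. All of these occur in $\V_\gamma$, because the deformations of $X$ are obtained by moving $p$, and $H^0(\OO_X(C))\to H^0(\OO_C(C))$ is onto. Now consider the sequence
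\[
0\longrightarrow T_X(-C)\longrightarrow T_X\langle C\rangle\longrightarrow T_C\longrightarrow0 .
\]
The space $H^2(T_X(-C))$ is dual to $H^0(\Omega^1_X(-K_X))=H^0(T_X)$. This is zero, since at least four points in general position have been blown up. Thus $H^1(T_X\langle C\rangle)\to H^1(T_C)$ is onto.
\end{proof}

Let $\T_\gamma$ be the irreducible variety of tuples $(p,C,y_0,\dots,y_\gamma)$ with $(p,C)\in\V_\gamma$ and $y_j\in C$. For each integer $d$, the formula
\[
L_d:=\OO_C\bigl(y_1+\dots+y_\gamma+(d-\gamma)y_0\bigr)
\]
defines a line bundle on the family of curves over $\T_\gamma$. By Jacobi inversion, $L_d$ takes every value in $\Pic^dC$ as the points $y_j$ vary.

\begin{lemma}\label{lem:pic}\leavevmode
\begin{itemize}
\item[(i)] The variety $\T_\gamma$ is rational.
\item[(ii)] The variety $\V_\gamma^{(d)}$ is unirational for $d\ge\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
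The restriction of $H^0(\OO_X(-2K_X))$ to $C$ has dimension $3\gamma-3\ge\gamma+1$. So general points $y_0,\dots,y_\gamma\in C$ impose independent conditions on $|-2K_X|$. They avoid the exceptional curves and can be viewed as points of $\PP^2$. Consider the open set of those $(p,y)\in(\PP^2)^{11}$ for which this independence holds. Over it, the sextics singular at $p$ and passing through $y$ form a Zariski locally trivial $\PP^{2\gamma-4}$-bundle. This bundle has a nonempty open subset in common with $\T_\gamma$, which proves (i).

If $d\ge\gamma$, then $L_d$ is nonspecial on a dense open subset of $\T_\gamma$, where the spaces $H^0(C,L_d)$ form a vector bundle of rank $d-\gamma+1>0$. Its projectivization is rational by (i), and maps onto the dense subset of $\V_\gamma^{(d)}$ where $D$ is nonspecial. This proves (ii).
\end{proof}

\section{Curves tangent to a nodal curve}\label{sec:contact}

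Throughout this section we assume $1\le n\le g-2$ and $g\le6$, and we set
\[
k:=g-1-n\ge1 .
\]
Let $X$ be a del Pezzo surface of degree $g-1$. Let $Q\in|-2K_X|$ be an integral curve whose only singularities are $k$ ordinary nodes $z_1,\dots,z_k$. The normalization $\nu:\tQ\to Q$ has genus $g-k=n+1$. We identify the smooth points of $Q$ with their preimages, and write
\[
\nu^{-1}(z_i)=\{z_i',z_i''\},\qquad E:=\sum_{i=1}^k(z_i'+z_i'').
\]
Finally, let $\varepsilon\subset\nu_*\OO_{\tQ}$ be the sheaf of functions $\phi$ with $\phi(z_i')=-\phi(z_i'')$ at every node. It is a line bundle of degree $0$ on $Q$.

\begin{definition}
We call $(Q,D,C)$ a \emph{contact triple} if:
\begin{itemize}
\item $D$ is a sum of $g-1$ distinct smooth points of $Q$, and $H^0(Q,\varepsilon(D))=0$;
\item $C\in|-2K_X|$ is smooth, and $\nu^*C=E+2D+B$ for a reduced effective divisor $B$ disjoint from $E$.
\end{itemize}
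The divisors $B$ and $D$ are allowed to meet.
\end{definition}

In a contact triple, $\deg B=(4g-4)-2k-2(g-1)=2n$, and $C$ passes through each node of $Q$ transversally to both branches. Reading the intersection of the two curves on $C$ gives
\begin{equation}\label{eq:contact}
Q|_C=2(z_1+\dots+z_k+D)+B .
\end{equation}
Since $\OO_C(Q)\simeq\omega_C^{\otimes2}$, we obtain a point
\begin{equation}\label{eq:eta}
(C,B,\eta)\in\R_{g,2n},\qquad \eta:=\omega_C^{-1}(z_1+\dots+z_k+D).
\end{equation}

\subsection{Existence of contact triples}
For $D\in\Sym^{g-1}\tQ$, let $\Lambda(Q,D)\subset|-2K_X|$ be the linear system of curves whose equation, pulled back to $\tQ$, vanishes on $E+2D$. It contains $Q$.

\begin{prop}\label{prop:exist}
A general $D\in\Sym^{g-1}\tQ$ has the following properties:
\begin{itemize}
\item[(i)] $H^0(Q,\varepsilon(D))=0$;
\item[(ii)] $\dim\Lambda(Q,D)=n$;
\item[(iii)] $(Q,D,C)$ is a contact triple for general $C\in\Lambda(Q,D)$.
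\end{itemize}
\end{prop}

\begin{proof}
(i) As $k\ge1$, a global section of $\varepsilon$ is a constant equal to its own opposite. Hence $h^0(\varepsilon)=0$, and $h^0(\omega_Q\otimes\varepsilon^{-1})=g-1$ by Riemann--Roch. Since $Q$ is integral, no nonzero section of $\omega_Q\otimes\varepsilon^{-1}$ vanishes at $g-1$ general points. By duality $h^1(\varepsilon(D))=0$, and (i) follows because $\chi(\varepsilon(D))=0$.

(ii) Every section of $\OO_Q(-2K_X)$ extends to $X$, since $H^1(\OO_X)=0$. Moreover, the ideal sheaf of the nodes in $Q$ is $\nu_*\OO_{\tQ}(-E)$. Therefore the vector space underlying $\Lambda(Q,D)$ surjects onto $H^0(\tQ,N)$, where
\[
N:=\nu^*\OO_Q(-2K_X)\otimes\OO_{\tQ}(-E-2D)\in\Pic^{2n}\tQ ,
\]
and the kernel is spanned by the equation of $Q$. Because $g-1\ge n+1=g(\tQ)$, the map $D\mapsto N$ is onto $\Pic^{2n}\tQ$, so $N$ is general. Because $2n\ge g(\tQ)$, it follows that $N$ is nonspecial. Thus $h^0(N)=2n-(n+1)+1=n$.

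(iii) The reduced divisors disjoint from $E$ form a dense open subset of $\Sym^{2n}\tQ$, and this subset dominates $\Pic^{2n}\tQ$. Hence a general $B\in|N|$ is reduced and disjoint from $E$. Choose $C_0\in\Lambda(Q,D)$ with $\nu^*C_0=E+2D+B$. The curve $C_0$ meets each branch at $z_i$ with multiplicity one, so it is smooth at $z_i$. At the finitely many other points of $C_0\cap Q$, the curve $Q$ is smooth. A general member of the pencil $\langle C_0,Q\rangle$ is therefore smooth at all base points. It is smooth elsewhere by Bertini's theorem. Since the conditions imposed on $C$ are open in $\Lambda(Q,D)$, this proves (iii).
\end{proof}

\subsection{Rigidity of contact triples}
We now show that $Q$ cannot move when $C$ and $B$ are fixed.

\begin{prop}\label{prop:rigid}
Let $(Q_t,D_t,C)$ be a holomorphic family of contact triples on $X$, parametrized by a disc, with nodes $z_i(t)$. Suppose that $C$ and $B$ do not depend on $t$. Then $Q_t$, $z_i(t)$ and $D_t$ are constant.
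\end{prop}

\begin{proof}
Choose equations $f$ of $C$ and $q_t$ of $Q_t$ in $H^0(\OO_X(-2K_X))$, with $q_t$ holomorphic in $t$. Fix a value of the parameter, drop it from the notation, and denote derivatives at that value by a dot. We claim that the rational function
\[
\phi:=\nu^*(\dot q/f)
\]
on $\tQ$ is a section of $\varepsilon(D)$. This needs checking only over the points of $Q\cap C$.

Let $y\in Q\cap C$ be a smooth point of $Q$, and let $a,b\in\{0,1\}$ be its multiplicities in $D$ and $B$. Take a local coordinate $s$ on $C$ centred at $y$. By \eqref{eq:contact}, near $y$ we have
\[
q_t|_C=h(s,t)\,\bigl(s-y(t)\bigr)^{2a}s^b ,
\]
where $h$ is holomorphic and, if $a=1$, $y(t)$ is the nearby point of $D_t$. Hence $\dot q|_C$ vanishes at $y$ to order at least $a+b$. The ring $\OO_{X,y}/(f,q)$ is a common quotient of the discrete valuation rings $\OO_{C,y}$ and $\OO_{Q,y}$, and its length is $2a+b\ge a+b$. So $\dot q|_Q$ also vanishes to order at least $a+b$. Since $f|_Q$ vanishes to order $2a+b$, the function $\phi$ has a pole of order at most $a$ at $y$.

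Next let $z=z_i$ be a node. Choose a local trivialization and analytic coordinates $u,v$ centred at $z$ such that
\[
q=uv,\qquad f=\alpha u+\beta v+\cdots .
\]
We have $\alpha\beta\ne0$, because $C$ is transversal to both branches. The point $z(t)$ stays on $C$, so $\dot z=\lambda(\beta,-\alpha)$ for some $\lambda\in\CC$. The functions $q_t$, $\partial_uq_t$ and $\partial_vq_t$ all vanish at $z(t)$. Differentiating these three identities gives
\[
\dot q(z)=0,\qquad \partial_u\dot q(z)=\lambda\alpha,\qquad \partial_v\dot q(z)=-\lambda\beta .
\]
Thus $\dot q=\lambda(\alpha u-\beta v)+\cdots$. It follows that $\phi$ is regular at both points over $z$, with value $\lambda$ on the branch $v=0$ and value $-\lambda$ on the branch $u=0$. The claim is proved.

Since $H^0(Q,\varepsilon(D))=0$, we get $\phi=0$, so $\dot q$ is a multiple of $q$. This holds for every value of the parameter, and therefore $Q_t$ is constant. Its nodes are then constant, and so is $D_t$ by \eqref{eq:contact}.
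\end{proof}

\section{The cases $\R_{g,2n}$ with $n\le g-2$}\label{sec:few}

Here we let the contact triples vary in a family.

\begin{thm}\label{thm:few}
If $g\le6$ and $1\le n\le g-2$, then $\R_{g,2n}$ is unirational.
\end{thm}

Start from a general point $(p,\tQ,D)\in\V_{n+1}^{(g-1)}$. The tuple $p$ consists of $9-n=(10-g)+k$ points, where $k=g-1-n$ as before. Let $p'$ consist of the first $10-g$ of them. By Bertini's theorem, $\tQ$ meets each exceptional curve of $X_p$ transversally in two points. Contracting the last $k$ exceptional curves gives the del Pezzo surface $X=X_{p'}$ of degree $g-1$. The image of $\tQ$ is a curve $Q\in|-2K_X|$ as in Section \ref{sec:contact}, whose nodes $z_1,\dots,z_k$ are the last $k$ points of $p$.

By Proposition \ref{prop:exist}(ii), the systems $\Lambda(Q,D)$ are $n$-dimensional linear subspaces of the fixed space $|\OO_{\PP^2}(6)|$. They form a Zariski locally trivial $\PP^n$-bundle over a dense open subset of $\V_{n+1}^{(g-1)}$. By Proposition \ref{prop:exist}(iii), this bundle has a dense open subset $\W$ consisting of points $(p,\tQ,D,C)$ for which $(Q,D,C)$ is a contact triple. There are morphisms
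\[
\V_{n+1}^{(g-1)}\longleftarrow\W\stackrel{\Phi}{\longrightarrow}\V_g^{(2n)},\qquad \Phi(p,\tQ,D,C):=(p',C,B),
\]
and \eqref{eq:eta} defines a moduli map $r:\W\to\R_{g,2n}$.

\begin{proof}[Proof of Theorem \ref{thm:few}]
Since $g-1\ge n+1$, Lemma \ref{lem:pic}(ii) shows that $\W$ is unirational. By \eqref{eq:dim},
\[
\dim\W=17+(n+1)+(g-1)+n=17+g+2n=\dim\V_g^{(2n)} .
\]
Along a fibre of $\Phi$, the surface $X$, the curve $C$ and the divisor $B$ are fixed. By Proposition \ref{prop:rigid}, every holomorphic map from a disc to such a fibre is constant. Hence $\Phi$ has finite fibres. As its target is irreducible of dimension $\dim\W$, it is dominant. By Lemma \ref{lem:moduli}, a general pair $(C,B)$ therefore occurs in our family, and $r$ is dominant by \eqref{eq:dom}.
\end{proof}

\section{The cases $\R_{g,2n}$ with $2n\ge g$}\label{sec:many}

In this range no auxiliary curve is needed.

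\begin{thm}\label{thm:many}
If $2\le g\le6$ and $2n\ge g$, then $\R_{g,2n}$ is unirational.
\end{thm}

\begin{proof}
The line bundle $L_n^{\otimes2}$ is nonspecial on a dense open subset of $\T_g$. There the systems $|L_n^{\otimes2}|$ form the projectivization of a vector bundle of rank $2n-g+1>0$, which is rational by Lemma \ref{lem:pic}(i). Send a reduced divisor $B\in|L_n^{\otimes2}|$ to $(C,B,L_n^{-1})$. Since $L_n$ takes every value in $\Pic^nC$, the image contains all triples $(C,B,\eta)$ such that $C$ occurs in $\V_g$ and $B$ is nonspecial. These are dense in $\R_{g,2n}$ by Lemma \ref{lem:moduli}.
\end{proof}

\section{The case $\R_{2,6}$}\label{sec:26}

It remains to prove Verra's rationality theorem \cite[Thm.~A.1]{NOV}.

\begin{thm}\label{thm:26}
$\R_{2,6}$ is a rational variety.
\end{thm}

Quotients are understood birationally, as models of fields of invariants. We use the standard no-name lemma (see \cite[\S4]{CGR}): if a linear algebraic group $G$ acts generically freely on an irreducible variety $U$, and $\E$ is a $G$-linearized vector bundle of rank $m$ on $U$, then $\PP(\E)/G$ is birational to $(U/G)\times\PP^{m-1}$.

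Let $G:=\PGL(2)\times\PGL(2)$ act on $\PP^1\times\PP^1$, with coordinates $(s:t)$ and $(u:v)$. Let $U\subset|\OO(3,2)|$ be the open set of smooth curves. A curve $C\in U$ has genus $2$ and canonical bundle $\OO_C(1,0)$, and $L:=\OO_C(0,1)$ has degree $3$. Its two projections are given by the complete pencils $|\omega_C|$ and $|L|$.

Conversely, a general line bundle $L$ of degree $3$ on a curve $C$ of genus $2$ is base point free. For such an $L$, the pencils $|\omega_C|$ and $|L|$ have coprime degrees, so they map $C$ birationally onto a curve in $|\OO(3,2)|$. That curve has arithmetic genus $2$ and is therefore smooth. Thus the $G$-orbits in $U$ correspond to the isomorphism classes of pairs $(C,L)$ with $L$ base point free of degree $3$.

\begin{prop}\label{prop:26}\leavevmode
\begin{itemize}
\item[(i)] The action of $G$ on $U$ is generically free.
\item[(ii)] The quotient $U/G$ is rational.
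\end{itemize}
\end{prop}

\begin{proof}
(i) Since $C$ surjects onto both factors, its stabilizer embeds in the group of automorphisms of $C$ preserving $L$. The only nontrivial automorphism of a general $C$ is the hyperelliptic involution. It sends $L$ to $\omega_C^{\otimes3}\otimes L^{-1}$, which differs from $L$ when $L$ is general.

(ii) Write the equation of a general $C\in U$ as
\[
F=a(s,t)\,u^2+b(s,t)\,uv+c(s,t)\,v^2 .
\]
The forms $a,b,c$ span a general plane in the space $\PP^3$ of binary cubics. This plane is spanned by its three points of intersection with the twisted cubic of perfect cubes. Using the first factor of $G$, we can arrange that $a,b,c$ is a basis of
\[
V:=\langle s^3,\ t^3,\ (-s-t)^3\rangle .
\]
The stabilizer of $\PP(V)$ in that factor is the group $\mathfrak S_3$ permuting $s$, $t$ and $-s-t$. Up to a scalar, such an equation $F$ amounts to an isomorphism $(u:v)\mapsto[au^2+buv+cv^2]$ from $\PP^1$ onto a smooth conic in $\PP(V)$. Dividing by the second factor of $G$ forgets the parametrization of the conic. Hence $U/G$ is birational to $|\OO_{\PP^2}(2)|/\mathfrak S_3$, where $\mathfrak S_3$ permutes the coordinates $\xi_1,\xi_2,\xi_3$ of $\PP^2=\PP(V)$.

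Write a conic as
\[
x_1\xi_1^2+x_2\xi_2^2+x_3\xi_3^2+y_1\xi_2\xi_3+y_2\xi_1\xi_3+y_3\xi_1\xi_2=0 ,
\]
so that $\mathfrak S_3$ permutes the three pairs $(x_i,y_i)$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $x_i$, and put $m_j:=\sum_ix_i^jy_i$ for $j=0,1,2$. Inverting a Vandermonde matrix shows that $\CC(x,y)=\CC(x,m_0,m_1,m_2)$. Therefore
\[
\CC(x,y)^{\mathfrak S_3}=\CC(e_1,e_2,e_3,m_0,m_1,m_2).
\]
The function field of $|\OO_{\PP^2}(2)|/\mathfrak S_3$ is the subfield of homogeneous elements of degree zero. It is generated by the five algebraically independent elements $e_2/e_1^2$, $e_3/e_1^3$ and $m_j/e_1^{j+1}$ for $j=0,1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:26}]
Let $\E$ be the rank $5$ vector bundle on $U$ with fibres $H^0(C,\OO_C(0,2))$. It is $G$-linearized, because $\OO(0,2)$ is the pull-back of the tangent bundle of the second factor. The variety $\PP(\E)$ parametrizes pairs $(C,B)$ with $B\in|L^{\otimes2}|$. On the open set where $B$ is reduced, the map $(C,B)\mapsto(C,B,L^{-1})$ dominates $\R_{2,6}$, and its nonempty fibres are exactly the $G$-orbits. So $\R_{2,6}$ is birational to $\PP(\E)/G$. By Proposition \ref{prop:26} and the no-name lemma, the latter is birational to the rational variety $(U/G)\times\PP^4$.
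\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:KLV}]
Let $2\le g\le6$ and $n\ge1$. Either $n\le g-2$, or $2n\ge2g-2\ge g$. Hence Theorems \ref{thm:few} and \ref{thm:many} give Theorem \ref{thm:main}(a), while (b) is Theorem \ref{thm:26}.

This contains every assertion of Theorem \ref{thm:KLV} except the existence of the divisor. Since $\R_{6,2}$ is unirational of dimension $17$, there is a dominant, generically finite map $\PP^{17}\dashrightarrow\R_{6,2}$. The closure of the image of a general hyperplane is a unirational divisor in $\R_{6,2}$.
\end{proof}

\end{document}
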